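\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathbf e}
\newcommand{\LCS}{\mathrm{LCS}}
\newcommand{\adv}{\mathsf{adv}}
\newcommand{\Dev}{\mathsf{Dev}}
\newcommand{\Rew}{\mathsf{Rew}}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\Gain}{\mathsf{Gain}}
\newcommand{\Loss}{\mathsf{Loss}}
\newcommand{\clock}{\mathsf{clock}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\nn}[1]{[\![#1]\!]}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Polynomial Rate at Optimal Resilience\\ for List-Decoding from Insertions and Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
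How quickly must the rate of a list-decodable insertion-deletion code vanish as the noise approaches the largest tolerable amount? Guruswami, Haeupler, and Shahrasbi found the region $F_q$ of insertion and deletion fractions that $q$-ary codes of positive rate can tolerate. At distance $\eps$ from its boundary, their codes have rate $\exp(-O(\eps^{-10}\log^2\frac1\eps))$ and a list size that grows with the block length.

\smallskip
We show that the optimal rate is polynomial in $\eps$. For every fixed $q$, we construct efficient codes of rate $\poly(\eps)$ that are list-decodable throughout $(1-\eps)F_q$ with lists of size $\poly(1/\eps)$. The main ingredient is a random word that hides its oscillations among only $O(\log\frac1\eps)$ scales.

\smallskip
We also show that the rate $\Theta(\eps^2)$, which binary codes attain against insertions alone or deletions alone, is impossible against a mixture of the two. There the rate is $O(\eps^{13/3})$.
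\end{abstract}

\section{Introduction}

A code $\mathcal C\subseteq[q]^n$ is \emph{$L$-list decodable from $(\gamma,\delta)$} if no word can be obtained from more than $L$ codewords by at most $\gamma n$ insertions and $\delta n$ deletions. The pairs $(\gamma,\delta)$ that allow a positive rate are known. This paper studies how large the rate can be when the pair is within $\eps$ of being infeasible.

\subsection{Prior Results and Related Work}

\noindent\textbf{Resilience.} Guruswami, Haeupler, and Shahrasbi~\cite{GHS} proved that the feasible pairs form the polygon $F_q$ with vertices $(0,0)$ and $\big(\frac{i(i-1)}q,\frac{q-i}q\big)$, $1\le i\le q$, with its outer boundary removed. For $q=2$ this is the triangle $\gamma+2\delta<1$. Their efficient codes for $(1-\eps)F_q$ have rate $\exp(-O(\eps^{-10}\log^2\frac1\eps))$ and list size $O_\eps(\exp\exp\exp\log^*n)$. The inner code, due to Bukh and Ma~\cite{BM}, spends a separate scale of oscillation on each codeword, which makes it exponentially long.

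\smallskip
\noindent\textbf{Rate.} Much more is known for binary codes and one kind of error. Against a $\frac12-\eps$ fraction of deletions, Guruswami and Wang~\cite{GW} gave efficient codes of rate $\poly(\eps)$, and random codes have rate $\Theta(\eps^2)$~\cite{HSS}. Con, Doron, and Ribeiro~\cite{CDR} recently determined the capacity against insertions, using codewords drawn from a Markov chain. It is $\Theta(\eps^2)$ at $\gamma=1-\eps$. For mixed errors, the upper bound of Haeupler and Shahrasbi~\cite{HS} is of order $\eps^2$ near the interior of the edge $\gamma+2\delta=1$. We know of no earlier proof, even a non-constructive one, that rate $\poly(\eps)$ is achievable there.

\subsection{Our Results}

\begin{theorem}\label{thm:main}
For every $q\ge2$ there is a constant $C$ with the following property. For $\eps\in(0,\frac12)$ and all sufficiently large $n$, there is a $q$-ary code of length $n$ and rate at least $\eps^{C}$ that is $\eps^{-C}$-list decodable from every $(\gamma,\delta)\in(1-\eps)F_q$. It can be constructed, encoded, and list-decoded deterministically in time $O_\eps(n^{O(1)})$.
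\end{theorem}

The results for one kind of error suggest that the best exponent should be $2$. This is false.

\begin{theorem}\label{thm:upper}
Fix $(\gamma_0,\delta_0)$ on the open boundary edge of $F_q$ between $(0,1-\frac1q)$ and $(\frac2q,1-\frac2q)$. Every family of $q$-ary codes that is $2^{o(n)}$-list decodable from $(1-\eps)(\gamma_0,\delta_0)$ has rate $O(\eps^{13/3})$.
\end{theorem}

For $q=2$ this covers every point with $\gamma_0,\delta_0>0$ and $\gamma_0+2\delta_0=1$. The two theorems show that the optimal rate for $(1-\eps)F_q$ is $\eps^{\Theta(1)}$. They do not determine the exponent: our $C$ is large and we have not optimized it.

\subsection{Our Techniques}

As in~\cite{GHS}, we measure closeness by an \emph{advantage} $\adv_z(x,y)$, one for each of the $q-1$ outer edges of $F_q$ (see Section~\ref{sec:prelim}). Most of our work goes into the following statement. Theorem~\ref{thm:main} follows from it by concatenation.

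\begin{theorem}\label{thm:word}
For every $q\ge2$ there is a constant $C$ such that, for $\eps\in(0,\frac12)$, there are $n\le\eps^{-C}$ and a random word $X\in[q]^n$ with $\Pr[\adv_z(X,y)\ge\eps n]\le\eps$ for all words $y$ and all $1\le z<q$.
\end{theorem}

\noindent\textbf{Making wrong guesses costly.} A word $y$ gains advantage by oscillating at the same scale as $X$. If a wrong guess of the scale is free, then one expects to need $1/\eps$ scales. We arrange for wrong guesses to \emph{lose} advantage. Our word has runs at a fine scale, and a small bias whose sign changes at a coarse scale. Any oscillation of $y$ between these two scales is penalized. We draw both scales from geometric distributions with ratio close to $1$. The probability that a guess is right is then a small multiple of the probability that it is penalized, plus the probability of the most extreme scale. The latter is $\eps$ after $O(\log\frac1\eps)$ scales.

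\smallskip
\noindent\textbf{Bounding the gain.} We measure the oscillation of $y$ by the martingale of nested averages used in~\cite{GHS}. The loss is quadratic in its increments, so we need a quadratic bound on the gain with no logarithmic factor, although the alignment is chosen after $X$ is seen. We get it from a potential function, a Sobolev norm of the exponentiated dynamic programming table.

\smallskip
\noindent\textbf{The upper bound.} A word that resists all periodic words must have nearly constant stretches of length $\Omega(\eps^{-7/3})$. We show that a random word with much longer runs then has a good chance of gaining advantage.

\section{Preliminaries}\label{sec:prelim}

We fix $q$. Constants in $O(\cdot)$, $\lesssim$, and $\asymp$ depend only on $q$ unless stated otherwise, and $\eps$ is assumed to be small.

\subsection{Advantage}
For $1\le z<q$, put $\mu=2z+1$ and $c=z(z+1)/q$. We use the advantage of~\cite{GHS} without its normalization:
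\[
\adv(x,y)=\adv_z(x,y)=\mu\,\LCS(x,y)-|y|-c|x|.
\]
The outer edges of $F_q$ lie on the lines $\gamma+2z\delta=2z-c$, and $2z-c\ge1$. If $y$ arises from $x\in[q]^n$ by $\gamma n$ insertions and $\delta n$ deletions, then $\adv_z(x,y)\ge(2z-c-\gamma-2z\delta)n$. Hence $(\gamma,\delta)\in(1-\eps)F_q$ implies $\adv_z(x,y)\ge\eps n$ for some $z$.

If $x$ and $y$ are cut into equally many consecutive pieces, the advantages of corresponding pieces sum to at most $\adv(x,y)$. For any cutting of one word, some cutting of the other gives equality.

\subsection{Continuous Words and Markov Words}
We allow words that are piecewise constant functions on a real interval, and write $X[J]$ for the restriction to $J$. We identify $y$ with the function $f:[0,|y|]\to\R^q$ that gives the indicator vector of the current letter. If $X$ consists of constant pieces with letters $a_k$ and lengths $\ell_k$, we set
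\[
\LCS(X,y)=\max\sum_k\min\Big(\ell_k,\int_{I_k}f_{a_k}\Big),
\]
over partitions of $[0,|y|]$ into consecutive intervals $I_k$. This does not depend on the choice of constant pieces. For ordinary words it is at least the ordinary $\LCS$. Changing $X$ on a set of measure $t$ changes it by at most $t$.

A \emph{Markov word with law $\pi$ and scale $\ell$} is a concatenation of independent \emph{cells}. A cell has one letter, drawn from $\pi$, and an independent exponential length of mean $\ell$.

\subsection{Norms}
We write $\|\cdot\|$ for the $L^2$ norm. The Sobolev norms $\|\phi\|_{\dot H^s}^2$ and $\|\phi\|_{H^s}^2$ are the integrals of $|\hat\phi(\omega)|^2$ against the weights $|\omega|^{2s}$ and $(1+\omega^2)^s$. We use two standard facts, for $0<s<1$:
\begin{equation}\label{eq:sob}
\|\phi\|_{\dot H^s}^2\asymp_s\iint\frac{|\phi(u)-\phi(u')|^2}{|u-u'|^{1+2s}}\,du\,du',\qquad
\|\phi\psi\|_{H^{-s}}\lesssim_s(\|\psi\|_\infty+\|\psi'\|_\infty)\|\phi\|_{H^{-s}}.
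\end{equation}
Let $K\phi(u)=\int_0^\infty e^{-t}\phi(u+t)\,dt$, so that $K\phi-(K\phi)'=\phi$. By Plancherel's theorem,
\begin{equation}\label{eq:K}
\int\phi\,K\phi=\|K\phi\|^2,\qquad\int\phi\,(1-K)\phi=\|(1-K)\phi\|^2,
\end{equation}
and these forms have weights $1/(1+\omega^2)$ and $\omega^2/(1+\omega^2)$. Finally, let
\[
\nn\phi^2=\|\phi\|_{\dot H^{1/4}}^2+\|\phi\|_{\dot H^{3/4}}^2,\qquad\|\phi\|_*=\nn{K\phi}.
\]
The form $\|\phi\|_*^2$ has weight $\asymp\min(|\omega|,1/|\omega|)^{1/2}$, so it measures oscillation at scales near $1$. In particular $\|\phi\|_*\lesssim\min(\|\phi\|_{\dot H^{1/4}},\|\phi\|_{H^{-1/4}})$.

\section{Proof of Theorem~\ref{thm:word}: A Multi-Scale Random Word}

We fix $z$. The word will depend on two constants $b$ and $\alpha$. The proof works for all sufficiently small $b$ and then all sufficiently small $\alpha$, so one word serves for every $z$.

\subsection{Two Tools}
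Both results of this subsection are proved in Appendix~\ref{app}. The first bounds the reward of a path that sees the future but pays for moving. It is in the spirit of dynamic regret bounds~\cite{Z}. For a real sequence with $d_0=0$, let $\TV(d)=\sum_k|d_k-d_{k-1}|$. Given a filtration $(\mathcal F_k)$, we write $\E_k$ for expectation conditional on $\mathcal F_k$.

\begin{lemma}\label{lem:path}
There is an absolute constant $C_0\ge1$ for which the following holds. Let $\theta,\lambda>0$. Let $G_k:\R\to[-\theta\lambda,\theta\lambda]$ be $\mathcal F_k$-measurable and uniformly Lipschitz. Let $v_k:\R\to[0,\infty)$ be $\mathcal F_{k-1}$-measurable with $\lambda|v_k'|\le v_k$. Put
\[
\Phi_k=2\E_{k-1}G_k+\lambda|\E_{k-1}G_k'|+\frac{C_0}\theta\,\E_{k-1}\big[G_k^2/\lambda+\lambda (G_k')^2\big].
\]
Suppose that $\frac1\lambda\int_I\max(\Phi_k,0)\le\frac1{20}\min_Iv_k$ for every interval $I$ of length $\lambda$. Then there is a random variable $Z\ge0$ with $\E Z\le\theta\lambda$ such that every finite sequence $d$ satisfies
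\[
\sum_k(G_k-v_k)(d_k)\le\theta\,\TV(d)+Z.
\]
In particular, one may take $v_k=0$ when $G_k=B_kw_k$, where $|B_k|\le1$, $\E_{k-1}B_k\le-s<0$, and $w_k$ is an $\mathcal F_{k-1}$-measurable function with $\lambda|w_k'|\le w_k\le s\theta\lambda/(2C_0)$.
\end{lemma}

The second tool concerns an infinite Markov word of scale $1$ on at most $q$ letters, whose law $\pi$ has entries at least $1/(2q)$. Fix a nonempty set $A$ of \emph{active} letters, and call the other letters \emph{idle}. For $\phi\in\R^A$, let $\av\phi=\sum_{a\in A}\pi_a\phi_a/\pi(A)$ and $\Pi\phi=\phi-\av\phi$. Products of vectors are coordinatewise.

Cut each cell into \emph{steps} of length $1$ and one final shorter step. Let $\sigma_k$ be the length of step $k$ if it is active, and $0$ otherwise. Let $a_k$ be the letter of the first active step with index at least $k$. An \emph{alignment} with $[0,U]$ is a sequence $0=u_1\le\dots\le u_{n+1}=U$, for any $n$. Given $\eta,\zeta:\R\to\R^A$ and $\chi:\R\to[0,\infty)$, define
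\[
\Dev=\sum_{k\le n}\Big|\int_{u_k}^{u_{k+1}}(1+\eta_{a_k})-\sigma_k\Big|,\qquad
\Rew=\sum_{k\le n\text{ active}}\int_{u_k}^{u_{k+1}}\zeta_{a_k}+\sum\chi(u_k),
\]
where the last sum has one term for each start and each end of an active cell. Given an integer $L$, divide the steps into consecutive \emph{groups} of $L$. A group is \emph{good} if its length is at least $L/2$ and its letter frequencies are within $L^{-1/3}$ of $\pi$. Otherwise it is \emph{bad}.

\begin{proposition}\label{prop:core}
For each $\theta\in(0,1)$ there is $\eta_0>0$ for which the following holds. Let $U\ge1$, let $\eta,\zeta:\R\to[-\eta_0,\eta_0]^A$ vanish outside $[0,U]$, and let $\chi:\R\to[0,\eta_0]$ be $\eta_0$-Lipschitz with compact support.
\begin{enumerate}
\item[(a)] The equation $\psi=K\Pi(\zeta-\eta\psi)$ has a unique bounded solution, and $\|\psi\|_\infty+\|\psi'\|_\infty\lesssim\|\zeta\|_\infty$. There is a random variable $Z\ge0$ such that all alignments satisfy
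\[
\Rew\le\int\av{\zeta-\eta\psi}+\theta\,\Dev+Z,\qquad
\E Z\lesssim_\theta\|\eta\|_*^2+\|\zeta\|_*^2+\nn\chi^2+\int\chi+U^{2/3}.
\]
\item[(b)] Let $\tau\in(0,1)$, let $L$ be large in terms of $\tau$, and let $R$ be large in terms of $L$ and $\tau$. Fix a bounded set $\mathcal B\subset\R$. Let $n_{\rm bad}$ count the bad groups within the first $n$ steps whose first step $k$ has $u_k\in\mathcal B$. There is a random variable $Z'\ge0$ such that all alignments satisfy
\[
Ln_{\rm bad}\lesssim\tau\Big(\Dev+\int e^{-\mathrm{dist}(u,\mathcal B)/R}du\Big)+Z',\qquad
\E Z'\lesssim_\theta\|\eta\|_*^2+U^{2/3}+R.
\]
\end{enumerate}
\end{proposition}

We will specify alignments by giving intervals to other pieces of the word, each of which is either idle or contained in one cell. Dividing each integral $\int(1+\eta_a)$ among the steps in proportion to length then gives an alignment. Its $\Dev$ is at most the corresponding sum over the pieces, plus $1$ for completing the last step.

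\subsection{Corners and Prices}
Let $\e_A$ be the uniform distribution on $A\subseteq[q]$. We call it a \emph{corner} if $|A|\in\{z,z+1\}$. For a probability vector $f$, let $\Delta(f)$ be its Euclidean distance to the nearest corner. Given small constants $\rho_0,\kappa_0$, define
\[
h_\pi(f)=\Big(\sum_{a\in A}\pi_a/f_a\Big)^{-1},\qquad s_\pi(f)=(\mu\pi(A)-c)h_\pi(f)-1
\]
if $f$ is within $\rho_0$ of the corner $\e_A$. For all other $f$, let $h_\pi(f)=1$ and $s_\pi(f)=-\kappa_0$. Informally, a unit length of $y$ with frequencies $f$ consumes length $h_\pi(f)$ of $X$ and earns advantage $s_\pi(f)$. We write $h_0,s_0$ when $\pi$ is uniform.

\begin{lemma}\label{lem:prices}
One can choose $\rho_0,\kappa_0>0$ and $0<\beta_0\le\min(c,1)/4$ so that $h_\pi\asymp1$ and the following holds for all $\pi$ close enough to uniform. For every $f$ and $|\beta|\le2\beta_0$ there are prices $p\in[0,\mu]^q$ with
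\[
\sum_a\pi_ap_a\le c+\beta,\qquad(\mu-p_a)f_a\le1+s_\pi(f)-\beta h_\pi(f)\quad\text{for all }a.
\]
Moreover $\frac12\le(c+\beta)/\pi(A)\le\mu-\frac12$ for every corner $\e_A$, and $-s_0(f)\gtrsim\Delta(f)^2$.
\end{lemma}

\begin{proof}
For $|A|=m$ we have
\begin{equation}\label{eq:amhm}
\sum_{a\in A}\frac1{f_a}-m^2=\sum_{a\in A}\frac{(1-mf_a)^2}{f_a}+m^2(1-f(A)).
\end{equation}
Near a corner, $s_0(f)=m^2/\sum_{a\in A}f_a^{-1}-1$, which gives the last claim. Also near a corner, let $\Gamma=1+s_\pi-\beta h_\pi$, which is close to $1$. Take $p_a=\mu-\Gamma/f_a$ on $A$ and $p_a=0$ off $A$. Then $\sum\pi_ap_a=c+\beta$, and the prices on $A$ are close to $\mu-m\in\{z,z+1\}$. All the required inequalities follow.

For any $f$, suppose that the sum $\sum_a(\mu-1/f_a)_+$ has $m$ positive terms. By \eqref{eq:amhm} it is at most $m\mu-m^2=qc-(m-z)(m-z-1)$, so it is less than $qc$ unless $f$ is a corner. By compactness, for small $\kappa_0$ the prices $p_a=(\mu-(1-2\kappa_0)/f_a)_+$ satisfy $\sum\pi_ap_a\le c-\kappa_0$ whenever $\Delta(f)\ge\rho_0$. It remains to take $2\beta_0\le\kappa_0$.
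\end{proof}

From now on, Proposition~\ref{prop:core} is used with $\theta=\beta_0/4$. This fixes $\eta_0$.

\subsection{A Markov Word at One Scale}
For $r\in2^{\mathbb Z}$, let $f^{(r)}$ be obtained by averaging $f$ over dyadic intervals of length $r$. Put $e_r=\|f^{(r/2)}-f^{(r)}\|^2$.

\begin{lemma}\label{lem:one}
For every $\tau>0$ there are a power of two $R$ and a constant $C_\tau$ with the following property. Let $X$ be a Markov word of scale $1$ with law $\pi$ as in Lemma~\ref{lem:prices}. Let $y$ be constant on dyadic intervals of some length, and let $U=|y|$ be a positive multiple of $R$. For a corner $\e_A$, put $V=\|f^{(R)}-\e_A\|^2$ and $E=\sum_{r\le R}r^{1/2}e_r$. Then for all $T>0$,
\[
\E\,\adv(X[0,T],y)\le\int s_\pi(f^{(R)})-\beta_0\Big|T-\int h_\pi(f^{(R)})\Big|+\tau V+C_\tau(E+U^{2/3}).
\]
\end{lemma}

\begin{proof}
Let $A$ be the active set and $m=|A|$. Fix $\beta=\pm\beta_0$, and put $p=(c+\beta)/\pi(A)$, $p'=\mu-p$, and $\Gamma=1+s_\pi-\beta h_\pi$. Define the \emph{score} of a pair of words as $\mu\LCS$ minus $p$ times the active length of the first word. The expected active length of $X[0,T]$ is $\pi(A)T$. So it suffices to bound the expected score by $\int\Gamma(f^{(R)})+\tau V+C_\tau(E+U^{2/3})$.

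We choose constants in the order $\varrho,\tau',1/L,1/R,\eps_1$, each sufficiently small in terms of $\tau$ and the earlier ones. Cut $y$ into blocks $B$ of length $R$. Let $f_B$ be the average over $B$, and $E(B)$ the contribution of $B$ to $E$. Call $B$ \emph{rough} if $E(B)>\eps_1$. Otherwise call it \emph{near} if $|f_B-\e_A|\le\varrho$, and \emph{far} if not.

Cut $X[0,T]$ optimally into pieces $X_B$, and let $t_B$ be the active length of $X_B$. By continuity we may assume that all pieces have positive length. We replace each $B$ by an interval $\tilde B$ carrying a function $\eta$, both depending only on $y$, and we align $X_B$ with $\tilde B$. Placed end to end, these intervals have total length $\asymp U$. We will apply Proposition~\ref{prop:core} to them with $\zeta=p'\eta$. Let $\Dev_B$ and $\Rew_B$ be the contributions of $B$.

\paragraph{Near blocks.} Consider the maximal dyadic intervals $J\subseteq B$ having a half whose average is more than $\varrho$ from $f_B$. Average $f$ over each such $J$ to obtain $\tilde f$. Then $|\tilde f-\e_A|\le2\varrho$. The intervals $J$ of length $r$ have total length at most $2\varrho^{-2}\int_B|f^{(r/2)}-f_B|^2$. By orthogonality of the martingale differences, this gives
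\begin{equation}\label{eq:cz}
\sum_{J\subseteq B}|J|^{3/2}\lesssim\varrho^{-2}E(B).
\end{equation}
Let $\tilde B$ be $B$ shrunk by the factor $m$, write $\tilde I$ for the image of $I\subseteq B$, and put $\eta_a=m\tilde f_a-1$. Thus $\int_I\tilde f_a=\int_{\tilde I}(1+\eta_a)$.

Divide $X_B$ into its active cells (possibly truncated) and the idle gaps between them. Take an optimal assignment of intervals $I$ to these pieces. Replacing $f$ by $\tilde f$ causes an error $O(|J|)$ at each dividing point that lies inside some $J$, and no error elsewhere. Every such point is an endpoint of an active cell. So the errors are covered by
\[
\chi(u)=\sup_J\big(C|J|-\eta_0\,\mathrm{dist}(u,\tilde J)\big)_+,
\]
where $J$ ranges over all near blocks. By \eqref{eq:cz}, $\chi\le\eta_0$ when $\eps_1$ is small. By \eqref{eq:sob}, $\nn\chi^2$ is at most the sum of the same quantity over the individual tents. Hence $\nn\chi^2+\int\chi\lesssim\sum|J|^{3/2}\lesssim_\varrho E$.

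After the replacement, an active piece with letter $a$ and length $\ell$ has score at most
\[
p'\int_{\tilde I}(1+\eta_a)-\frac12\Big|\int_{\tilde I}(1+\eta_a)-\ell\Big|,
\]
because $p,p'\ge\frac12$. A gap has score $O(\varrho|\tilde I|)\le(p'-\beta_0)|\tilde I|$ and adds at most $2|\tilde I|$ to $\Dev$. So a near block has score at most
\begin{equation}\label{eq:near}
p'R/m+\Rew_B-\tfrac12\beta_0\Dev_B.
\end{equation}

\paragraph{Rough and far blocks.} Here we put $\eta=0$ and divide $\tilde B$ among the active pieces in proportion to length, or arbitrarily if there are none. Thus $\Dev_B=|t_B-|\tilde B||$. For a rough block take $|\tilde B|=R$. Its score is at most $\mu R-pt_B\le R\Gamma(f_B)+O(R)-\frac12\beta_0\Dev_B$, and there are at most $E/\eps_1$ rough blocks.

For a far block take $|\tilde B|=\pi(A)h_\pi(f_B)R$. For every interval $I\subseteq B$, summing over scales gives $|\int_I(f-f_B)|\lesssim R^{1/4}E(B)^{1/2}\le L^{-1/3}$. Suppose that $X_B$ contains $n_B$ bad groups, and good groups of total length $t$. The good groups have at most $2t$ steps, and the rest of $X_B$ has length at most $(n_B+2)L$. Take the prices of Lemma~\ref{lem:prices} for $f_B$ and $\beta'=\beta\pm\beta_0$. Apply $\mu\min(\ell,w)\le p_a\ell+(\mu-p_a)w$ to each step of the good groups. With $\mathcal E=L^{-1/3}t+(n_B+1)L$, we get
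\[
\mu\LCS(X_B,B)\le(c+\beta')t+\big(1+s_\pi(f_B)-\beta'h_\pi(f_B)\big)R+O(\mathcal E),\qquad t_B=\pi(A)t+O(\mathcal E).
\]
For the better choice of $\beta'$, the score is at most $R\Gamma(f_B)-\beta_0|t-h_\pi(f_B)R|+O(\mathcal E)$, and hence at most
\begin{equation}\label{eq:far}
R\Gamma(f_B)-\tfrac12\beta_0\Dev_B+O\big(L^{-1/3}R+(n_B+1)L\big).
\end{equation}
There are at most $V/(\varrho^2R)$ far blocks. Apply Proposition~\ref{prop:core}(b) with $\tau'$ to the union of their intervals $\tilde B$. The error terms in \eqref{eq:far} then sum to at most $\frac\tau2V+\frac14\beta_0\Dev+O(Z')$.

\paragraph{The reward.} Write $\eta=\eta^c+\eta^f$, where $\eta^c$ is the average over each $\tilde B$. Since $\eta^c$ is constant on intervals of length $\asymp R$, \eqref{eq:sob} gives $\|\eta^c\|_{\dot H^{1/4}}^2\lesssim R^{-1/2}\|\eta^c\|^2\lesssim R^{-1/2}V$. The function $\eta^f$ is a sum over $r\le R$ of martingale differences of squared norm $O(e_r)$. The $r$-th has mean zero on each interval $I$ of a disjoint family $\mathcal I_r$ of intervals of length $r/m$. For any $\phi$, with averages $\phi_I$, Cauchy--Schwarz and \eqref{eq:sob} give
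\[
\Big|\int\eta^f\phi\Big|^2\lesssim E\sum_rr^{-1/2}\sum_{I\in\mathcal I_r}\int_I|\phi-\phi_I|^2\lesssim E\,\|\phi\|_{\dot H^{1/4}}^2.
\]
So $\|\eta^f\|_{H^{-1/4}}^2\lesssim E$, and therefore $\|\eta\|_*^2+\|K\eta-\eta^c\|^2\lesssim R^{-1/2}V+E$.

It remains to evaluate the main term of Proposition~\ref{prop:core}(a). By \eqref{eq:K},
\[
\int\av{\zeta-\eta\psi}=p'\int\av{\eta^c}-p'\int\av{(K\Pi\eta)^2}+\int\av{\eta\,K\Pi(\eta\psi)}.
\]
By \eqref{eq:sob}, the last term is $O(\varrho\|\eta\|_{H^{-1/4}}^2)=O(\varrho V+E)$. Replacing $K\Pi\eta$ by $\Pi\eta^c$ costs $O(\varrho V+\varrho^{-1}(R^{-1/2}V+E))$. On a near block,
\[
\Gamma(f_B)=\frac{p'}{m\av{1/(1+\eta^c)}}=\frac{p'}m\Big(1+\av{\eta^c}-\av{(\Pi\eta^c)^2}+O(\varrho|\eta^c|^2)\Big).
\]
So the main term and the terms $p'R/m$ in \eqref{eq:near} add up to $\sum_{B\text{ near}}R\Gamma(f_B)$, up to errors of the size just stated. The remaining penalty $\frac14\beta_0\Dev$ pays for $\theta\Dev$. For small $\varrho$ and large $R$, these errors and $O(\E Z+\E Z')$ total at most $\frac\tau2V+C_\tau(E+U^{2/3})$.
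\end{proof}

\subsection{The Construction}
Fix $\xi\in\R^q$ with sum zero such that the averages $\xi(A)/|A|$ are distinct for all nonempty $A$. A generic $\xi$ has this property. Let $\pi^\pm$ be the uniform distribution plus $\pm b\xi$, and write $h_\pm,s_\pm$ for the corresponding functions. With $\alpha\le\frac14$, put
\[
S=\lceil\alpha^{-1}\log_2\tfrac1\eps\rceil,\quad D=2^S,\quad M_1=D^{80},\quad M_2=D^{100},\quad N=D^{101},\quad n=D^{103}.
\]
Thus $\eps^{-4}\le D$ and $n=\poly(1/\eps)$. For $i,j\in[S]$ take the following independent Markov words.
\begin{itemize}
\item The word $X^{i,\pm}$ has law $\pi^\pm$ and scale $\ell_i=2^iD$.
\item The word $\Xi^j$ has the uniform law on $\{+,-\}$ and scale $\ell'_j=2^jDM_1$.
\end{itemize}
Let $X^{i,j}(t)=X^{i,\Xi^j(t)}(t)$. A random \emph{type} is a pair $(i,j)$ of independent indices with probabilities proportional to $2^{\alpha i}$ and $2^{-\alpha j}$. Summing geometric series gives
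\begin{equation}\label{eq:hazard}
\Pr[i=k]\le2\eps+\alpha\Pr[i<k],\qquad\Pr[j=k]\le2\eps+\alpha\Pr[j>k].
\end{equation}
Cut $[0,n]$ into \emph{segments} of length $N$ and give them independent types. On a segment of type $(i,j)$, let $X=X^{i,j}$.

Fix $y$. We may assume that $|y|\le2qn$, since otherwise the advantage is negative. At a cost of $M_2$ in advantage, we pad $y$ to a multiple of $M_2$. Cut it into \emph{short} blocks of length $M_1$ and into \emph{long} blocks of length $M_2$. For a short block $Y'$, let $\e_{A(Y')}$ be a corner nearest to its average. With $R$ from Lemma~\ref{lem:one} and $f^i=f^{(R\ell_i)}$, define
\[
V_i(Y')=\int_{Y'}|f^i-\e_{A(Y')}|^2,\qquad E_i(Y')=\sum_{r\le R\ell_i}(r/\ell_i)^{1/2}e_r(Y'),\qquad\clock(Y')=\frac{qM_1}{|A(Y')|^2}.
\]
We extend these quantities additively to long blocks. The value of $\tau$ will be chosen in Lemma~\ref{lem:long}. The constants in the error terms $O(M_1/D)$ and $O(M_2/D)$ may depend on it.

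\begin{lemma}\label{lem:short}
With probability $1-O(1/D)$, for all $i$, both signs, all short blocks $Y'$, and all intervals $J\subseteq[0,n]$,
\[
\adv(X^{i,\pm}[J],Y')\le\int_{Y'}s_\pm(f^i)-\beta_0\Big||J|-\int_{Y'}h_\pm(f^i)\Big|+\tau V_i(Y')+C_\tau E_i(Y')+O(M_1/D).
\]
\end{lemma}

\begin{proof}
Since $\adv\le\mu M_1-c|J|$, we may assume that $|J|=O(M_1)$. We may also round the endpoints of $J$ to multiples of $M_1/D$. This leaves $O(SD^{71})$ cases. In each case, Lemma~\ref{lem:one}, rescaled by $\ell_i$, gives the bound in expectation.

A Markov word of scale $\ell$ is determined by its first letter and a Poisson process marked with letters. Resampling the first letter, or the process in a window of length $\ell$, changes the word on a set whose measure has second moment $O(\ell^2)$. By the Efron--Stein inequality, the advantage has variance $O(\ell_iM_1)$. It therefore exceeds its mean by $M_1/D$ with probability $O(D^{-76})$.
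\end{proof}

\subsection{Gain and Loss on a Long Block}
Fix a long block $Y$ and a type $(i,j)$. Evaluate $h_\pm$ and $s_\pm$ at $f^i(u)$. Introduce the coordinate $dv=\frac12(h_++h_-)\,du$ on $Y$, and define $\eta,\zeta,\bar s$ by
\[
h_\pm\,du=(1\pm\eta)\,dv,\qquad s_\pm\,du=(\bar s\pm\zeta)\,dv.
\]
We extend $\eta$ and $\zeta$ by zero. In this subsection, norms are taken in the coordinate $v$. The operator $K$ and the norm $\|\cdot\|_*$ are taken at scale $\ell'_j$, meaning that $\omega$ is replaced by $\ell'_j\omega$ in their Fourier weights. Put
\[
H=\|(1-K)\eta\|^2,\qquad\Loss_{ij}(Y)=H+\int_Y|s_0(f^i)|\,du,\qquad\Gain_{ij}(Y)=E_i(Y)+\|\eta\|_*^2.
\]

\begin{lemma}\label{lem:long}
For small $b$ one can choose $\tau,c_1,C_1,\beta_1>0$, independently of $\alpha$ and $\eps$, so that with probability $1-O(1/D)$, for all $i,j,Y$ and all intervals $J\subseteq[0,n]$,
\[
\adv(X^{i,j}[J],Y)\le C_1\Gain_{ij}(Y)-c_1\Loss_{ij}(Y)-\beta_1\big||J|-\clock(Y)\big|+O(M_2/D).
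\]
Moreover, $V_i(Y)\lesssim b^{-2}\Loss_{ij}(Y)$.
\end{lemma}

\begin{proof}
Both $1/h_\pi$ and $s_\pi/h_\pi$ are affine in $\pi$. Averaging them over $\pi^\pm$ gives
\begin{equation}\label{eq:affine}
(1-\eta^2)\,dv=h_0\,du,\qquad(\bar s-\zeta\eta)\,dv=s_0\,du.
\end{equation}
Near a corner $\e_A$ we have $s_\pi+ch_\pi=\mu\pi(A)h_\pi-1$. This is smooth in $(\pi,f)$, and it is independent of $\pi$ at $f=\e_A$. Also, the value of $\eta$ at $f=\e_A$ is $\eta_A=-bq\,\xi(A)/|A|$. Away from the corners, $\eta=\zeta=0$. Writing $\Delta=\Delta(f^i)$, and $\e_{A(u)}$ for a corner nearest to $f^i(u)$, we obtain
\begin{equation}\label{eq:small}
|\eta|+|\zeta|\lesssim b,\qquad|\zeta+c\eta|\lesssim b\Delta,\qquad|\eta-\eta_{A(u)}|\lesssim b\Delta.
\end{equation}

We first bound $V_i$. Let $\bar\eta$ be the average of $\eta$ over a short block $Y'$, and let $\e_{A'}$ be the corner for which $\eta_{A'}$ is closest to $\bar\eta$. The values $\eta_A$ are $\Omega(b)$ apart, so on $Y'$,
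\[
|f^i-\e_{A'}|\lesssim\Delta+|\eta_{A(u)}-\eta_{A'}|/b\lesssim\Delta+|\eta-\bar\eta|/b.
\]
Among all corners, $\e_{A(Y')}$ minimizes $\int_{Y'}|f^i-\e_A|^2$. Next, $\eta=(1-K)\eta+K\eta$ and $|(K\eta)'|=|(1-K)\eta|/\ell'_j$. Since $\ell'_j\ge M_1$, Poincar\'e's inequality gives $\sum_{Y'}\int_{Y'}|\eta-\bar\eta|^2\lesssim H$. As $\Delta^2\lesssim|s_0|$, we conclude that $V_i\lesssim b^{-2}\Loss$.

For the main bound we may assume that $|J|=O(M_2)$. Cut $Y$ optimally among the cells of $\Xi^j[J]$, and apply Lemma~\ref{lem:short} to the short blocks that are not cut. The cut blocks cost $O(M_1)$ per cell, which is $O(M_2/D)$ in expectation. The failure event of Lemma~\ref{lem:short} costs no more. Up to these errors and $\tau V_i+C_\tau E_i$, the advantage is at most
\[
\sum_{\text{cells}}\Big(\int_I(\bar s\pm\zeta)\,dv-\beta_0\Big|\ell-\int_I(1\pm\eta)\,dv\Big|\Big),
\]
where $\pm$, $\ell$, and $I$ are the sign, length, and interval of the cell. For $|\beta|\le\beta_0/2$, this is at most
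\[
\beta|J|+\int_Y(\bar s-\beta)\,dv+\sum_{\text{cells}}\Big(\pm\int_I(\zeta-\beta\eta)\,dv-\frac{\beta_0}2\Big|\ell-\int_I(1\pm\eta)\,dv\Big|\Big).
\]
Apply Proposition~\ref{prop:core}(a), rescaled by $\ell'_j$, to $\Xi^j$. Both letters are active, the functions are $\pm\eta$ and $\pm(\zeta-\beta\eta)$, and $\chi=0$. The solution is $\psi_\pm=\pm K(\zeta-\beta\eta)$, since the product of $\pm\eta$ and $\psi_\pm$ then does not depend on the sign. Using \eqref{eq:K} and \eqref{eq:affine}, we find
\begin{align*}
\E\,\adv\le{}&\beta(|J|-T^*)+\int_Ys_0\,du+\int\eta\,(1-K)\zeta\\
&+O\big(\|\eta\|_*^2+\|\zeta+c\eta\|^2\big)+\tau V_i+C_\tau E_i+O(M_2/D),
\end{align*}
where $T^*=\int_Yh_0\,du+H$.

Now $\int\eta(1-K)\zeta\le-cH+H^{1/2}\|\zeta+c\eta\|$, and $\|\zeta+c\eta\|^2\lesssim b^2\int|s_0|$ by \eqref{eq:small}. Take $b$ small, and then $\tau$ a small multiple of $b^2$. The bound becomes $\beta(|J|-T^*)-2c_1\Loss+C_1\Gain+O(M_2/D)$.

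Near the corner $\e_A$ we have $h_0=q(1+s_0)/|A|^2$. So $|h_0(f)-q/|A|^2|\lesssim|s_0(f)|+|f-\e_A|^2$ for every $f$ and every corner, and hence $|T^*-\clock(Y)|\lesssim b^{-2}\Loss$. Taking $\beta=\pm\beta_1$, with $\beta_1$ a small multiple of $b^2$, proves the bound in expectation.

Finally, round $J$ to multiples of $M_2/D$, leaving $O(S^2D^{11})$ cases. As in Lemma~\ref{lem:short}, the variance is $O(\ell'_jM_2)$. So each case fails with probability $O(D^{-16})$.
\end{proof}

We now fix $b,\tau,R$ and let all constants depend on them, but not on $\alpha$ or $\eps$. In particular, $\Gain$ and $\Loss$ are $O(M_2)$.

\begin{lemma}\label{lem:balance}
For a random type, $\E\,\Gain_{ij}(Y)\lesssim\alpha\,\E\,\Loss_{ij}(Y)+\eps M_2$.
\end{lemma}

\begin{proof}
Fix $r\le R\ell_S$, and let $k$ be the least index with $r\le R\ell_k$. The coefficient of $e_r$ in $E_i$ is $O(2^{-(i-k)/2})$ for $i\ge k$, and zero otherwise. Its mean is therefore $O(\Pr[i=k])$. By orthogonality, $V_i\ge\sum_{R\ell_i<r\le M_1}e_r$, a sum that includes our $e_r$ whenever $i<k$. Also $\sum_re_r\le M_2$. So \eqref{eq:hazard} gives $\E E_i\lesssim\alpha\E V_i+\eps M_2$, and $V_i\lesssim\Loss_{ij}$.

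Now fix $i$, which determines $\eta$, and fix a frequency $\omega$. Let $k$ be the least index with $\ell'_k|\omega|\ge1$, or $k=S$ if there is none. The weight of $\omega$ in $\|\eta\|_*^2$ is $O(2^{-|j-k|/2})$, which has mean $O(\Pr[j=k])$. Its weight in $H$ is at least $\frac12$ when $j>k$. By \eqref{eq:hazard}, $\E\|\eta\|_*^2\lesssim\alpha\E H+\eps\|\eta\|^2$.
\end{proof}

\subsection{Averaging over the Types}

\begin{proof}[Proof of Theorem~\ref{thm:word}]
Reparametrize $y$ by a coordinate $x$ in which each long block $Y$ has length $\clock(Y)$. Spread $C_1\Gain$ and $c_1\Loss$ uniformly over the long blocks. For the type of the $k$-th segment, this gives bounded densities $g_k$ and $l_k$, which we extend by zero. They are independent for different $k$. With $\bar l=\E l_k$, Lemma~\ref{lem:balance} says that $\E g_k\lesssim\alpha\bar l+\eps$.

Cut $y$ optimally among the segments, at points $0=x_0\le x_1\le\cdots$, and put $\Delta_k=x_k-x_{k-1}-N$. Assume the event of Lemma~\ref{lem:long}. Up to errors that sum to $O(n/D)$, segment $k$ has advantage at most
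\[
\int_{x_{k-1}}^{x_k}(g_k-l_k)-\beta_1|\Delta_k|.
\]
Its advantage is also at most $\mu N-(x_k-x_{k-1})/q$. We may assume that $\beta_1\le1/(2q)$, so this second bound is at most $-N-\beta_1\Delta_k$ when $x_k-x_{k-1}>C_2N$, for a suitable constant $C_2$. In either case, for every small enough $\kappa>0$, the advantage is at most
\[
G_k(x_{k-1})-\tfrac12\beta_1|\Delta_k|,\qquad\text{where}\quad G_k(x)=\int_x^{x+C_2N}g_k-\kappa\int_x^{x+N}l_k.
\]

Apply Lemma~\ref{lem:path} to the functions $d\mapsto(G_k-\E G_k)((k-1)N+d)$, with $\theta=\beta_1/4$ and with $\lambda$ a large constant times $N$. Let $w(x)=\int\bar l(x')e^{-|x-x'|/\lambda}dx'$. Since $\E[g_k^2+\kappa^2l_k^2]\lesssim(\alpha+\kappa^2)\bar l+\eps$, we may take $v_k$ to be a constant times $(\alpha+\kappa^2)w+\eps N$, shifted in the same way. Also $\E G_k(x)\le O(\alpha w(x)+\eps N)-\kappa\int_x^{x+N}\bar l$. The sequence $d_k=x_{k-1}-(k-1)N$ has $\TV(d)\le\sum|\Delta_k|$. Comparing $[x_{k-1},x_{k-1}+N]$ with $[x_{k-1},x_k]$ gives
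\[
\sum_kw(x_{k-1})\lesssim\int\bar l+\sum_k|\Delta_k|,\qquad\sum_k\int_{x_{k-1}}^{x_{k-1}+N}\bar l\ge\int\bar l-O\Big(\sum_k|\Delta_k|\Big).
\]
Altogether, for a variable $Z\ge0$ with $\E Z=O(N)$,
\[
\adv(X,y)\le\big(O(\alpha+\kappa^2)-\kappa\big)\int\bar l+\big(O(\alpha+\kappa)-\tfrac14\beta_1\big)\sum_k|\Delta_k|+Z+O(\eps n).
\]
Choose $\kappa$ small and $\alpha\le\kappa^2$. Both coefficients are then negative. By Markov's inequality, $\adv(X,y)\le O(\eps n)$ with probability $1-O(\eps)$.

Finally, sample $X$ at the integers. This changes it on a set whose measure is at most its number of discontinuities, which has mean $O(n/D)$. Dividing $\eps$ by a constant completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: From the Random Word to Codes}

Call a code of length $n$ \emph{$(\eps,L)$-good} if, for each $y$ and $z$, at most $L$ codewords $x$ have $\adv_z(x,y)\ge\eps n$. Such a code is $qL$-list decodable throughout $(1-\eps)F_q$. We use indexed Reed--Solomon concatenation and sliding windows, as in~\cite{GW,GHS}.

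\subsection{Windows}
Let $x$ consist of $k$ blocks of length $N$, and suppose that $\adv(x,y)\ge\eps kN$. Then $|y|\le2qkN$. Cut $y$ optimally among the blocks. Each block has advantage at most $2qN$, so at least $t=\lceil\eps k/(4q)\rceil$ blocks have advantage at least $\eps N/2$. Their pieces of $y$ have length at most $2qN$. Round these pieces outwards to a grid of spacing $\lceil\eps N/8\rceil$. The results belong to a set of $O(k/\eps^2)$ \emph{windows} that depends only on $y$. Thus $t$ blocks have advantage at least $\eps N/4$ against windows, and both endpoints of these windows are nondecreasing.

\subsection{The Inner Code}
Concatenate $k$ independent copies of the word of Theorem~\ref{thm:word}, with parameter $\eps_1$ a small constant times $\eps^4$. Let $N=\poly(1/\eps)$ be the length of one copy. For fixed $y$ there are $\binom kt\binom{O(k/\eps^2)}t\le O(\eps^{-4})^t$ ways to choose $t$ blocks and their windows. By independence,
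\[
\Pr[\adv\ge\eps kN]\le O(\eps_1/\eps^4)^t\le2^{-\rho kN},\qquad\rho=\eps/(4qN).
\]
Sample $\lfloor2^{\rho kN/2}\rfloor$ such words independently. The probability that some $y$ and $z$ give advantage at least $\eps kN$ to $L$ of the samples is at most $q^{2qkN+2}\,2^{-\rho kNL/2}$. This is less than $1$ for some $L=O(1/\rho)$. Since $\adv(x,x)\ge|x|$, no word is then repeated $L$ times. So for all large $k$ there is an $(\eps,\poly(1/\eps))$-good code of length $kN$ and rate $\poly(\eps)$.

\subsection{Concatenation and Decoding}
We use the following form of the Guruswami--Sudan theorem~\cite{GS} and the Johnson bound. Given $M$ points of $\mathbb F_Q^2$ and integers $d,t\ge1$ with $t^2\ge2dM$, at most $2M/t$ polynomials of degree at most $d$ pass through $t$ of the points. They can be found deterministically in time $\poly(Q)$.

Suppose that we have a table of an $(\eps/4,L)$-good code of length $N$ whose words are indexed by $\mathbb F_Q^2$, where $Q$ is a prime in $[k,2k]$. Encode a polynomial $P$ of degree at most $d$ by the words indexed by $(i,P(i))$, for $1\le i\le k$. To decode $y$ for a given $z$, compute the advantage of every inner word against every window. Collect the indices for which it is at least $\eps N/4$. This gives $M=O(Lk/\eps^2)$ points. Every codeword with advantage at least $\eps kN$ comes from a polynomial through $t$ of them. So we may take $d=\Omega(\eps^4k/L)$. The resulting code is $(\eps,O(L/\eps^3))$-good and has $\Omega(\eps^4/L)$ times the rate of the inner code. It is encoded and decoded in polynomial time.

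To reach length $n$, we need an inner length $N=O_\eps(\log n)$. Padding by fewer than $N$ symbols changes advantages by $o(n)$, which we absorb by halving $\eps$. Use this step three times. The innermost code then has length $O_\eps(\log\log\log n)$ and $O_\eps((\log\log n)^2)$ words, so exhaustive search finds it in time $O_\eps(n)$. The rate remains $\poly(\eps)$ and the list size remains $\poly(1/\eps)$. This proves Theorem~\ref{thm:main}.\qed

\section{Proof of Theorem~\ref{thm:upper}: An Upper Bound on the Rate}

In this section words are over $\{+,-\}=\{1,-1\}$ until stated otherwise, and $n$ is large in terms of $\eps$. The advantage $3\LCS(x,y)-|x|-|y|$ equals the number of matched pairs minus the number of unmatched symbols in both words. The word $(+-)^t$ has advantage $0$ against every word of length $t$. As in~\cite{HSS}, we average over a random received word.

\begin{proposition}\label{prop:cover}
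There is a random word $Y$ such that $\Pr[\adv(x,Y)\ge\eps n]\ge2^{-O(\eps^{13/3}n)}$ for every $x\in\{+,-\}^n$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We use alphabet reduction and time sharing, as in~\cite{GHS,HS}. Delete symbols from a codeword until $n'=\lceil2n/q\rceil$ remain, all among its two most frequent letters. The remaining budgets $I_0$ and $D_0$ of insertions and deletions are both $\Omega(n)$, and $I_0+2D_0\ge n'-2\eps n$.

Apply Proposition~\ref{prop:cover} to the prefix of length $n''=\lfloor\min(I_0,2D_0,n')\rfloor$, with target advantage $3\eps n$. On success, the prefix becomes $Y$ after $I$ insertions and $D$ deletions with $I+2D\le n''-3\eps n$. Both budgets are respected, and $(I_0-I)+2(D_0-D)\ge n'-n''+\eps n$. A stretch of length $t$ can be made alternating with $t$ insertions, or constant with $t/2$ deletions. So the rest of the word can be turned into one of $O(n^2)$ fixed words.

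Guessing this word and the two letters, we get one random received word that each codeword can reach with probability $2^{-O(\eps^{13/3}n)}$. The expected number of codewords that can reach it is at most the list size, and the theorem follows.
\end{proof}

\subsection{Periodic Words Force Long Runs}
Let $r_0=\lfloor c_0\eps^{-7/3}\rfloor$ for a small constant $c_0$, and cut $x$ into blocks of length $r_0$. A block is \emph{pure} if one letter fills at least $\frac78$ of it.

\begin{lemma}\label{lem:runs}
Suppose that $\adv(x,y)<\eps n$ for every $y$ whose runs all have the same length. Then all but a $10^{-4}$ fraction of the blocks are pure.
\end{lemma}

\begin{proof}
Let $\Phi(r)$ be the minimum of $H+rN$ over words $x'$ of length $n$, where $H$ is the Hamming distance from $x$ and $N$ is the number of runs. Embedding $x$ in a shortest alternating word gives an advantage equal to its number of runs. So $\Phi(1)\le\eps n$.

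Take an optimal $x'$ for an integer $r\le r_0$. Each run of $x'$, other than the first and last, agrees with $x$ in $\ell\ge2r$ places, since otherwise flipping it would lower $H+rN$. Delete the $H$ disagreements. Match the $\ell$ remaining letters of each run with an odd number of runs of length $p$, the first of which has the same letter. Let $g_p(\ell)$ be the best advantage obtained in this way. If $\ell=kp+s$ with $0\le s\le p$, then using $2k+1$ or $2k-1$ runs gives
\[
g_p(\ell)\ge2s-p,\qquad\text{and}\qquad g_p(\ell)\ge p-s\ \text{ if }k\ge1.
\]
We claim that $2g_{2r}(\ell)+g_{4r}(\ell)\ge4r$ for $\ell\ge2r$. Write $\ell=4rk+s$ with $0\le s<4r$. If $s\ge2r$, then $g_{2r}\ge4r-s$ and $g_{4r}\ge2s-4r$. If $s<2r$, then $k\ge1$, so $g_{4r}\ge4r-s$ and $2g_{2r}\ge(2r-s)+(2s-2r)=s$. The claim follows.

Concatenating these pieces, one of $p=2r$ and $p=4r$ gives advantage at least $\frac43rN-H-O(r)$. Hence $\frac43rN-H\le2\eps n$, that is, $\frac73rN\le\Phi(r)+2\eps n$. Since $\Phi(r+1)\le\Phi(r)+N$, we get
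\[
\Phi(r+1)+2\eps n\le\Big(1+\frac3{7r}\Big)(\Phi(r)+2\eps n).
\]
Therefore $\Phi(r_0)\lesssim\eps n\,r_0^{3/7}\le c_0^{3/7}n$. A block that is not pure contains a run boundary of $x'$ or $r_0/8$ disagreements. So there are at most $8\Phi(r_0)/r_0$ such blocks.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:cover}}
Let $W$ be a multiple of $200r_0$ close to $c'r_0/\eps$, for a small constant $c'$. Thus $\eps/W\asymp\eps^{13/3}$. Cut $x$ into \emph{frames} of length $W$. A frame is \emph{balanced} if both letters have frequency below $0.505$. The law of $Y$ is an equal mixture of four laws. Three of them are uniform on small sets of words, and handle the following cases.
\begin{enumerate}
\item The hypothesis of Lemma~\ref{lem:runs} fails. Then one of $\poly(n)$ words has advantage $\eps n$.
\item Some interval of $x$ has a sum of absolute value at least $\eps n$. Keep its majority letters, and use alternating words before and after it. There are again $\poly(n)$ candidates.
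\item More than $1\%$ of the frames are unbalanced. Then some $O(\eps n/W)$ consecutive frames include at least $100\eps n/W$ unbalanced ones. Each of these has advantage $0.01W$ against a constant word of length $0.505W$. Use alternating words elsewhere. There are $n2^{O(\eps n/W)}$ candidates.
\end{enumerate}
The fourth law is as follows, with $\rho=1/W$. Choose a first letter and a number $i\in[n]$ of runs uniformly, and give the runs independent geometric lengths of mean $W$. A word $y$ with $i$ runs then has probability
\[
Q(y)=\rho^i(1-\rho)^{|y|-i}/(2n).
\]
Append $(+-)^t$, with $t$ uniform in $\{0,\dots,n\}$. Suppose that $x$ is in none of the three cases. It suffices to show that the words with advantage at least $\eps n$ against some prefix of $x$ have $Q$-measure $2^{-O(\rho\eps n)}$.

\paragraph{A random subsequence.} Mark the positions of $x$ independently with probability $\rho$. A mark is a \emph{switch} if the next mark has the opposite letter or does not exist. Let $t_1<\dots<t_k$ be the switches, and $t_0=0$. In each interval $(t_{l-1},t_l]$ keep the letters equal to $x_{t_l}$. They form the $l$-th run of a subsequence. A position is kept exactly when it agrees with the first mark at or after it. So this matching has expected advantage
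\[
\sum_{t\le t'}\rho(1-\rho)^{t'-t}x_tx_{t'}\ge0
\]
on the prefix $(0,t_k]$. The inequality holds because the kernel $(1-\rho)^{|t-t'|}$ is positive semidefinite.

\paragraph{Improving the switches.} Let $\#_\pm$ count the letters in an interval. For each $l<k$ with $x_{t_l}=+$, choose the least $s\in[t_{l-1},t_l]$ that maximizes $\#_--3\#_+$ on $(s,t_l]$. Add the minus letters of $(s,t_l]$ to run $l+1$ and match them. Keep the length of run $l$, but unmatch its letters from $(s,t_l]$. The advantage increases by
\begin{equation}\label{eq:gain}
2\#_--3\#_+=\#_-+(\#_--3\#_+),
\end{equation}
and both terms on the right are nonnegative.

We bound the expected increase from below. Divide the frames into disjoint consecutive triples. In at least half of the triples, all three frames are balanced and $99\%$ of the blocks in the first frame are pure. At least a third of the blocks in that frame are then pure with majority minus.

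In such a triple, let $P_t$ be the maximum of $\#_--3\#_+$ over the intervals $(s,t]$ inside the triple, including the empty one. Thus $P$ rises by $1$ at a minus and becomes $(P-3)_+$ at a plus. By balance, it is at most $0.505W$ after the first frame and returns to zero during the second. Each pure minus block raises $P$ by at least $r_0/2$. So before that return, $P^2$ rises by at least $Wr_0/12$ in total, and hence falls by as much. It falls only at plus positions $t$, by at most $6P_t+9$. The sum of $P_t$ over the plus positions of the first two frames is therefore $\Omega(Wr_0)$.

With probability $\Omega(\rho)$, a given such position $t$ is the only mark in the first two frames, and the next mark is a minus in the third. Then $t$ is a switch and \eqref{eq:gain} is at least $P_t$. So the total expected advantage is $\Omega(r_0n/W)$, which is at least $2\eps n$ for small $c'$. The advantage never exceeds $n$, so it is at least $\eps n$ with probability at least $\eps$.

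\paragraph{Changing the measure.} Let $y^i$ consist of the first $i$ runs. Let $S_i$ be the advantage of its matching with the prefix $(0,t_i]$, using the improvements at $t_1,\dots,t_{i-1}$. Since Case~2 does not hold, $S_i-S_{i-1}\le3\eps n$. Stop at the first $i$ with $S_i\ge\eps n$, so that $S_i\le4\eps n$.

Suppose that the subsequence kept $M$ and deleted $D$ letters of $(0,t_i]$ before the improvements. By \eqref{eq:gain}, $S_i\ge(M-D)+(|y^i|-M)$, so $|y^i|\le D+4\eps n$. The $D$ deleted positions are unmarked. Hence the first $i$ switches take the given values $t_1,\dots,t_i$ with probability at most
\[
\rho^i(1-\rho)^D\le2n(1-\rho)^{-4\eps n}Q(y^i).
\]
Given $x$, the word $y^i$ determines $t_1,\dots,t_i$. Indeed, once $t_1,\dots,t_l$ are known, so is the number of letters added to run $l+1$, and the length of that run then locates $t_{l+1}$. Summing over the stopped sequences, the words $y^i$ have $Q$-measure at least $\eps(1-\rho)^{4\eps n}/(2n)$, as required.\qed

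\appendix
\section{Deferred Proofs}\label{app}

\subsection{Proof of Lemma~\ref{lem:path}}
By scaling we may assume that $\theta=\lambda=1$. Let $\mathcal N(g)=\int(g^2+g'^2)$, and for $g>0$ let $g^\sharp(d)=\sup_{d'}g(d')e^{-|d-d'|}$. Define
\[
g_0(d)=e^{-|d|},\qquad g_k=(g_{k-1}e^{G_k-v_k})^\sharp.
\]
Then $\log\sup g_n$ is the supremum of $\sum_{k\le n}(G_k-v_k)(d_k)-\TV(d)$. All these functions are Lipschitz and decay exponentially. We show that $\mathcal N(g_k)$ is a supermartingale.

First, $\mathcal N(g^\sharp)\le\mathcal N(g)$. On a component of $\{g^\sharp>g\}$, the function $g^\sharp$ is the maximum of a multiple of $e^{-d}$ and a multiple of $e^d$, and it agrees with $g$ at the ends. Its contribution to $\mathcal N$ therefore equals the total variation of $(g^\sharp)^2$ there. This is at most the total variation of $g^2$, which is $\int2|gg'|\le\int(g^2+g'^2)$. Outside these components, the two integrands agree almost everywhere.

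Second, let $g=g_{k-1}$ and $p=g'/g\in[-1,1]$, and drop the index $k$. The integrand of $\mathcal N(ge^{G-v})$ is $g^2e^{2G-2v}(1+(p+G'-v')^2)$. The function $\log(1+x^2)$ is $1$-Lipschitz, $|v'|\le v$, and $|G|\le1$. So the integrand is at most
\[
g^2e^{2G-v}\big(1+(p+G')^2\big)\le(g^2+g'^2)\,e^{-v}\Big(1+2G+\frac{2pG'}{1+p^2}+C_0(G^2+G'^2)\Big).
\]
Its conditional mean is at most $(g^2+g'^2)e^{-v}(1+\max(\Phi,0))$. On a unit interval $I$ we have $g^2+g'^2\le2e^2\min_Ig^2$. With $v_*=\min_Iv$, the hypothesis shows that the contribution of $I$ is multiplied in expectation by at most $e^{-v_*}(1+v_*)\le1$.

Now $2\sup g^2\le\mathcal N(g)$ and $\mathcal N(g_0)=2$. By the maximal inequality for nonnegative supermartingales, $Z=\sup_n\log\sup g_n$ satisfies $\Pr[Z>t]\le e^{-2t}$. This proves the main statement. In the special case, $\Phi_k\le-sw_k+2C_0w_k^2\le0$.\qed

\subsection{Proof of Proposition~\ref{prop:core}}
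Let $\mathcal F_k$ be generated by the first $k$ steps, the letter of step $k+1$, and $a_{k+1}$. Given $\mathcal F_{k-1}$, an active step $k$ has length distributed as $\min(\mathrm{Exp}(1),1)$. If $\sigma_k=1$, then $a_{k+1}=a_k$. Otherwise $a_{k+1}$ is a fresh sample from $\pi$ conditioned on $A$. For idle steps, $a_{k+1}=a_k$.

In step $k$, define the greedy motion $u(t)$ from a point $u$ by $\int_u^{u(t)}(1+\eta_{a_k})=t$, and let $F_ku=u(\sigma_k)$. The definition of $\Dev$ makes sense for every real sequence $(u_k)$, and $\Dev$ is within a factor $1\pm\eta_0$ of $\sum|u_{k+1}-F_ku_k|$. By telescoping a primitive of $w$, every $w\ge0$ satisfies
\begin{equation}\label{eq:occ}
\sum_k\int_{u_k}^{F_ku_k}w\le\int w+2\|w\|_\infty\Dev.
\end{equation}
If $|w'|\le w$, the left side is $\gtrsim\sum\sigma_kw(u_k)$.

\paragraph{Step 1. Martingales.} The map $\psi\mapsto K\Pi(\zeta-\eta\psi)$ is a contraction on $L^\infty$ and on $L^2$. Its fixed point satisfies
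\begin{equation}\label{eq:ode}
\zeta_a-\bar\zeta=(1+\eta_a)\psi_a-\psi_a',\qquad\text{where }\bar\zeta=\av{\zeta-\eta\psi}.
\end{equation}
It also satisfies $\av\psi=0$, $\|\psi\|_\infty+\|\psi'\|_\infty\lesssim\|\zeta\|_\infty$, and $\|\psi\|^2+\|\psi'\|^2\lesssim U$. Split $\eta=K\eta+(1-K)\eta$. Comparing Fourier weights, $\|K\eta\|_{\dot H^{1/4}}+\|(1-K)\eta\|_{H^{-1/4}}\lesssim\|\eta\|_*$. Applying the two parts of \eqref{eq:sob} to the two terms gives $\|\eta\psi\|_*\lesssim\eta_0(\nn\psi+\|\eta\|_*)$. For small $\eta_0$ it follows that
\begin{equation}\label{eq:psi}
\nn\psi\lesssim\|\zeta\|_*+\|\eta\|_*.
\end{equation}
Let $\psi^\circ$ and $\bar\eta$ be the functions $\psi$ and $\bar\zeta$ obtained when $\zeta=\eta$.

For an active step and a function $\phi:\R\to\R^A$ with $\av\phi=0$, define
\begin{align*}
M_k^\phi(u)&=(\phi_{a_{k+1}}-\phi_{a_k})(F_ku)+\int_0^{\sigma_k}\phi_{a_k}(u(t))\,dt,\\
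M_k^\chi(u)&=\mathbf 1_{\sigma_k<1}\,\chi(F_ku)-\int_0^{\sigma_k}\chi(u(t))\,dt.
\end{align*}
We use the second formula for any scalar function. For idle steps, both are zero. Cells end at rate $1$, so both have conditional mean zero. By \eqref{eq:ode},
\begin{equation}\label{eq:ito}
\int_u^{F_ku}(\zeta_{a_k}-\bar\zeta)=M_k^\psi(u)+\psi_{a_k}(u)-\psi_{a_{k+1}}(F_ku).
\end{equation}
Sum this along an alignment. To handle the terms with $\chi$, use \eqref{eq:occ} at the ends of active cells. Compare each start with the preceding end: the distance between them is counted in $\Dev$. We obtain
\begin{equation}\label{eq:rew}
\Rew\le\int\bar\zeta+\sum_k(M_k^\psi+2M_k^\chi)(u_k)+O\Big(\eta_0\Dev+1+\int\chi\Big).
\end{equation}

\paragraph{Step 2. Labels.} Lemma~\ref{lem:path} needs coordinates in which the greedy motion stands still. We therefore label the trajectories, much as the particle description of $\LCS$ by Bukh and Cox~\cite{BC} does. Let $H_a(u)=\int_0^u(1+\bar\eta)-\psi^\circ_a(u)$, so that $H_a'=1+O(\eta_0)$. Write $M_k=M_k^{\psi^\circ}$. By \eqref{eq:ito},
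\[
H_{a_{k+1}}(F_ku)=H_{a_k}(u)+\sigma_k-M_k(u).
\]
Start with $Y_1(d)=-|d|/4$. Given $Y_k$, define $P_k$ by
\[
H_{a_k}(P_k(d))=H_{a_1}(0)+\sum_{i<k}\sigma_i+d+Y_k(d),
\]
and let $Y_{k+1}$ be the least $\frac14$-Lipschitz majorant of $Y_k-M_k\circ P_k$. Then $P_k$ is an $\mathcal F_{k-1}$-measurable bijection of $\R$ with $\frac12\le P_k'\le\frac32$, and $P_1(0)=0$. The function $O_k=Y_{k+1}-Y_k+M_k\circ P_k$ is nonnegative, and
\begin{equation}\label{eq:over}
H_{a_{k+1}}(P_{k+1}(d))-H_{a_{k+1}}(F_kP_k(d))=O_k(d).
\end{equation}
From now on, real sequences $u$ and $d$ are related by $u_k=P_k(d_k)$, with $d_0=0$.

\paragraph{Step 3. Summing over scales.} Let $\theta'=\theta/100$, and let $\phi$ be one of $\psi,\psi^\circ,\chi$. We claim that for small $\eta_0$, all sequences satisfy
\begin{equation}\label{eq:chain}
\Big|\sum_kM_k^\phi(u_k)\Big|\le\theta'(\TV(d)+\Dev)+Z_\phi,\qquad\E Z_\phi\lesssim_\theta\nn\phi^2+U^{-1/3}\|\phi\|^2+U^{2/3}.
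\end{equation}
We prove the upper bound. The lower bound follows by replacing $\phi$ with $-\phi$.

Take a smooth Littlewood--Paley decomposition $\phi=\sum_r\phi_r$ over dyadic $r\le r_*\asymp U^{2/3}$. Here $\phi_r$ has frequencies $\asymp1/r$, except that $\phi_{r_*}$ also contains all lower frequencies. Put $\mathcal D_r=|\phi_r|^2+r^2|\phi_r'|^2$ and $\theta_r=\frac{\theta'}{30}\min(r,1/r)^{1/4}$. Then $\sum\theta_r\le\theta'/2$ and
\[
\mathcal D_r\lesssim\eta_0^2\min(r,1)^2,\qquad\sum_r\frac1{\theta_r^2r}\int\mathcal D_r\lesssim_\theta\nn\phi^2+U^{-1/3}\|\phi\|^2.
\]
The variable $\sigma_k$ has density at most $1$ on $(0,1)$. The motion $u(t)$ has speed close to $1$ and is $2$-Lipschitz in its starting point. Hence
\[
\E_{k-1}\big[M_k^{\phi_r}(u)^2+r^2(M_k^{\phi_r})'(u)^2\big]\lesssim\int_u^{u+2}\mathcal D_r.
\]
Apply Lemma~\ref{lem:path} to $G_k=M_k^{\phi_r}\circ P_k$, with parameters $\theta_r$ and $\lambda_r=r/\theta_r$. We have $|G_k|\le r$ for small $\eta_0$, and $\Phi_k(d)\lesssim\theta_r^{-2}r^{-1}\int_u^{u+2}\mathcal D_r$ at $u=P_k(d)$. So we may take $v_k=0$ on idle steps and $v_k=w_r\circ P_k$ on active steps, where
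\[
w_r(u)=\frac{C}{\theta_r^2\,r\,\Lambda_r}\int\mathcal D_r(u')e^{-|u-u'|/\Lambda_r}du',\qquad\Lambda_r=2\lambda_r+2.
\]
Let $w=\sum_rw_r$. Summing over $r$ gives
\[
\sum_kM_k^\phi(u_k)\le\tfrac12\theta'\TV(d)+\sum_{k\text{ active}}w(u_k)+Z_1,\qquad\E Z_1\lesssim r_*.
\]
We have $|w'|\le w/2$ and $\|w\|_\infty\lesssim_\theta\eta_0^2$. On active steps, $\E_{k-1}[1-2\sigma_k]=2/e-1<-\frac14$. The special case of Lemma~\ref{lem:path}, with $\lambda=1$, therefore gives
\[
\sum_{k\text{ active}}w(u_k)\le2\sum_k\sigma_kw(u_k)+\tfrac12\theta'\TV(d)+Z_2,\qquad\E Z_2\le1.
\]
By \eqref{eq:occ}, the sum on the right is $O(\int w)+O_\theta(\eta_0^2)\Dev$. This proves \eqref{eq:chain}.

\paragraph{Step 4. Labels move little.} Write $Z^\circ=Z_{\psi^\circ}$. We first show that $Y_{n+1}\le Z^\circ$ everywhere. Starting from any $d_{n+1}$, go backwards and choose $d_k$ to attain the supremum that defines $Y_{k+1}(d_{k+1})$. Then $O_k(d_k)=0$ and
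\[
Y_{n+1}(d_{n+1})=-\sum_kM_k(u_k)-\tfrac14\TV(d).
\]
By \eqref{eq:over}, $F_ku_k=P_{k+1}(d_k)$, so $\Dev\le2\TV(d)$. Now \eqref{eq:chain} gives $Y_{n+1}(d_{n+1})\le Z^\circ$.

Next take any alignment, so that $d_1=0$. By \eqref{eq:over},
\[
\tfrac34|d_{k+1}-d_k|\le|H_{a_{k+1}}(u_{k+1})-H_{a_{k+1}}(F_ku_k)|+O_k(d_k).
\]
Since each $Y_k$ is $\frac14$-Lipschitz, telescoping gives
\[
\sum_kO_k(d_k)\le Y_{n+1}(d_{n+1})+\tfrac14\TV(d)+\sum_kM_k(u_k).
\]
Combining these with \eqref{eq:chain}, we get $(\frac12-\theta')\TV(d)\le2\Dev+2Z^\circ$. Hence
\begin{equation}\label{eq:tv}
\TV(d)\le5\Dev+5Z^\circ.
\end{equation}
Part (a) follows from \eqref{eq:rew}, \eqref{eq:chain}, \eqref{eq:tv}, and \eqref{eq:psi}, since $\|\chi\|^2\le\int\chi$.

\paragraph{Step 5. Bad groups.} Given the past, a group is bad with a probability that tends to zero uniformly as $L\to\infty$. This follows from Chebyshev's inequality, since the past fixes the letters of at most two future cells. Let $B_i=1$ if group $i$ is bad, and $B_i=-\tau$ otherwise. For large $L$, its conditional mean is at most $-\tau/2$.

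Let $w(u)=e^{-\mathrm{dist}(u,\mathcal B)/R}$, and let $k_i$ be the first step of group $i$. For large $R$, the special case of Lemma~\ref{lem:path} applies to $B_i\,L\,(w\circ P_{k_i})$, with parameters $\tau$ and $R/2$. It gives
\[
Ln_{\rm bad}\le\tau L\sum_{i\text{ good}}w(u_{k_i})+\tau\TV(d)+Z_3,\qquad\E Z_3\le R.
\]
A good group has active length $\Omega(L)$. Either it contributes at least $L$ to $\Dev$, or all its positions lie within $4L\le R$ of $u_{k_i}$. So \eqref{eq:occ} gives $L\sum_{i\text{ good}}w(u_{k_i})\lesssim\int w+\Dev$. Together with \eqref{eq:tv}, this proves part (b).\qed

\end{document}
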